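\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\trace}{\operatorname{trace}}

\title{Representing the $D$-criterion by second-order cones:\\ a short proof by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(\vec w)=\sum_{i=1}^s w_iA_iA_i^T$ be the moment matrix of a design with nonnegative weights $\vec w$. Sagnol and Harman proved that the $D$-criterion of $M(\vec w)$, and more generally the $D_K$-criterion, is the optimal value of a second-order cone program in which the weights may themselves be variables. Their proof passes through a special QR-decomposition, two determinant inequalities and a nonlinear change of variables.

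We give a short proof of the same theorem, for the same program, that needs none of these. One least squares problem is solved for each parameter of interest. The minimizers give an optimal solution in closed form, and they also certify its optimality through the inequality $2\sqrt{ab}\le a+b$. Multiresponse trials, zero weights and singular moment matrices are all covered by the one argument.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62K05; secondary 90C25.\\
\emph{Keywords.} Optimal experimental design, $D$-criterion, second-order cone programming, least squares.

\section{Introduction}\label{sec:intro}

Let $A_i\in\R^{m\times\ell_i}$, $i\in[s]:=\{1,\dots,s\}$, be the observation matrices of a linear model with unknown parameter $\boldsymbol\theta\in\R^m$. Choosing a design from a compact set $\W\subseteq\R_+^s$ of weight vectors leads to the problem
\begin{equation}\label{eq:problem}
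\max_{\vec w\in\W}\ \Phi\bigl(M(\vec w)\bigr),
\qquad M(\vec w):=\sum_{i=1}^s w_iA_iA_i^T .
\end{equation}
Suppose that the quantity of interest is $K^T\boldsymbol\theta$, where $K\in\R^{m\times k}$ has rank $k$. The $D_K$-criterion of a positive semidefinite matrix $M$ is
\begin{equation}\label{eq:phi}
\Phi_{D|K}(M):=
\begin{cases}
(\det K^TM^-K)^{-1/k}, & \text{if }\range K\subseteq\range M,\\
0, & \text{otherwise},
\end{cases}
\end{equation}
where $M^-$ is any matrix with $MM^-M=M$; see \cite{Puk93}. Taking $K=\vec I_m$ gives the $D$-criterion $(\det M)^{1/m}$, and taking $k=1$ gives the $\vec c$-criterion.

Vandenberghe, Boyd and Wu \cite{VBW98} treated linearly constrained $D$-optimal designs by determinant maximization under linear matrix inequalities. Dette \cite{Det93} viewed the $D$-criterion as a product of $\vec c$-criteria in nested models, and so extended Elfving's theorem \cite{Elf52} to it. Building on this, Sagnol \cite{Sag11} obtained a second-order cone program (SOCP) for $D$-optimality over the probability simplex. That program can return a suboptimal design once further constraints are placed on $\vec w$ \cite[Section~2]{SH15}.

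Sagnol and Harman \cite{SH15} removed this limitation. Their main result (Theorem~4.3 and Corollary~4.4 there) is an explicit representation of the function $\vec w\mapsto\Phi_{D|K}(M(\vec w))$ by second-order cone inequalities, valid on the whole of $\R^s_+$. It turns the search for an exact optimal design into a mixed integer SOCP (MISOCP).

The purpose of this paper is to give a simpler proof of that result. Section~\ref{sec:former} compares the existing proof with ours, and Section~\ref{sec:soc} collects the standard facts about second-order cones. The proof itself consists of Lemma~\ref{lem:ls} and Theorem~\ref{thm:main} in Section~\ref{sec:main}, and uses only elementary linear algebra. Section~\ref{sec:example} illustrates it on block designs, and the Appendix derives the representability of the $A_K$-, $G$- and $I$-criteria from the case $k=1$.

\section{Former proof of the SOCP formulation}\label{sec:former}

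The argument of \cite{SH15} works with the matrix $H=[\sqrt{w_1}A_1,\dots,\sqrt{w_s}A_s]$ and has three stages.
\begin{enumerate}
\item[(1)] The matrix $K$ is completed to an invertible matrix $U$. A QR-decomposition of $H^TU^{-T}$ with a prescribed pattern of zero rows is constructed, and one of its blocks is identified, through a generalized Schur complement, as a Cholesky factor of the information matrix for $K^T\boldsymbol\theta$ (Lemma~4.1 there).
\item[(2)] This block is shown to solve an auxiliary determinant maximization problem. The upper bound uses orthogonal projectors, the Cauchy--Schwarz inequality for determinants and Hadamard's inequality (Theorem~4.2 there).
\item[(3)] Feasible points are carried back and forth between the auxiliary problem and the SOCP by a nonlinear change of variables, with separate cases for vanishing weights and vanishing diagonal entries (Theorem~4.3 there).
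\end{enumerate}
Tanaka \cite[Appendix~A]{Tan18} gives a proof for $K=\vec I_m$ and $\ell_i=1$, which also goes through the auxiliary problem, a QR-decomposition and Hadamard's inequality. We are not aware of a proof along other lines.

Our proof works on the SOCP directly. It rests on the observation that no inequality between determinants is needed: one feasible point maximizes \emph{all} the factors of the objective at once, and each factor is bounded by a single line of computation.

The ingredients are classical. The splitting of the determinant along nested models is the idea used in \cite{Det93,Sag11}, and the link between the SOCP and Gram--Schmidt orthogonalization is pointed out in \cite{SH15}. The bound on one factor is the duality argument familiar from the Gauss--Markov theorem and from $\vec c$-optimality. Our contribution is to choose the vectors in Lemma~\ref{lem:ls} so that they serve both as the solution and as the certificate, for every $K$ and every $\vec w\ge\vec 0$.

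\section{SOC-representability}\label{sec:soc}

The material of this section is standard; see Ben-Tal and Nemirovski \cite{BTN01}.

\begin{definition}
A set is \emph{SOC-representable} if it is a coordinate projection of the solution set of finitely many inequalities $\|G\vec y+\vec h\|\le\vec f^T\vec y+d$. A concave function is SOC-representable if its hypograph is.
\end{definition}

Linear equations and inequalities can be written in this form. So can the rotated cone constraint, because
\begin{equation}\label{eq:rotated}
\|\vec z\|^2\le tu,\quad t\ge0,\quad u\ge0
\qquad\Longleftrightarrow\qquad
\|(2\vec z,\,t-u)\|\le t+u .
\end{equation}
We recall the usual construction for the geometric mean, which is needed only in Corollary~\ref{cor:soc}.

\begin{lemma}[\cite{BTN01}]\label{lem:gm}
The function $\vec y\mapsto(y_1\cdots y_k)^{1/k}$ on $\R_+^k$ is SOC-representable.
\end{lemma}

\begin{proof}
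Let $p\ge k$ be a power of $2$. Introduce nonnegative variables $g,u_1,\dots,u_{2p-1}$ subject to
\[
(u_p,\dots,u_{2p-1})=(y_1,\dots,y_k,g,\dots,g),
\qquad u_r^2\le u_{2r}u_{2r+1}\quad(1\le r<p).
\]
Given $\vec y$ and $g$, the largest possible value of $u_1$ is $(y_1\cdots y_k\,g^{p-k})^{1/p}$. Hence $g\le u_1$ can be achieved exactly when $g\le(y_1\cdots y_k)^{1/k}$. Adding the constraints $\tau\le g\le u_1$ therefore describes the hypograph in the variables $(\tau,\vec y)$, and \eqref{eq:rotated} applies.
\end{proof}

\section{SOC-representability of the $D$-criterion}\label{sec:main}

We write $\vec c_1,\dots,\vec c_k$ for the columns of $K$ and $\vec e_j$ for the $j$th unit vector. The following lemma is a form of Gaussian elimination that tolerates singular matrices. (For $K=\vec I_m$ it gives the LU-decomposition $M=LX^{-1}$.)

\begin{lemma}\label{lem:ls}
Let $M$ be a positive semidefinite $m\times m$ matrix, and let $K\in\R^{m\times k}$ have rank~$k$. There are a matrix $X=[\vec x_1,\dots,\vec x_k]\in\R^{m\times k}$ and a lower triangular $L\in\R^{k\times k}$ such that
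\begin{equation}\label{eq:XL}
MX=KL,\qquad K^TX\text{ is upper triangular with unit diagonal}.
\end{equation}
Moreover, $\det L=\Phi_{D|K}(M)^k$.
\end{lemma}

\begin{proof}
For each $j\in[k]$, let $\vec x_j$ solve the least squares problem
\begin{equation}\label{eq:ls}
\min\bigl\{\vec x^TM\vec x:\ \vec c_j^T\vec x=1,\ \ \vec c_{j+1}^T\vec x=\dots=\vec c_k^T\vec x=0\bigr\}.
\end{equation}
The constraints define a nonempty affine space, since the $\vec c_r$ are independent. The minimum is attained, since the image of this space under $M^{1/2}$ is again an affine space and so has a point of least norm. The constraints say that $K^TX$ is upper triangular with unit diagonal. The Lagrange condition says that $M\vec x_j$ is a linear combination of $\vec c_j,\dots,\vec c_k$; that is, $MX=KL$ with $L$ lower triangular.

If $\range K\subseteq\range M$, write $K=MV$. Then $K^TM^-M=V^TMM^-M=K^T$, so
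\[
(K^TM^-K)\,L=K^TM^-MX=K^TX,
\]
and taking determinants gives $\det(K^TM^-K)\det L=1$. If $\range K\not\subseteq\range M$, then $\det L=0$, for otherwise $K=MXL^{-1}$. Both cases agree with \eqref{eq:phi}.
\end{proof}

We can now prove the theorem of Sagnol and Harman \cite[Theorem~4.3]{SH15}.

\begin{theorem}\label{thm:main}
Let $K\in\R^{m\times k}$ have rank $k$, and let $\vec w\in\R_+^s$. In the variables $Z_i\in\R^{\ell_i\times k}$, $t_{ij}\in\R_+$ and $J\in\R^{k\times k}$, the problem
\begin{subequations}\label{eq:socp}
\begin{align}
\max\quad & \Bigl(\prod_{j=1}^kJ_{j,j}\Bigr)^{1/k}\label{eq:obj}\\
\text{s.t.}\quad & \sum_{i=1}^sA_iZ_i=KJ,\qquad J\text{ is lower triangular},\label{eq:lin}\\
& \|Z_i\vec e_j\|^2\le t_{ij}w_i\qquad(i\in[s],\ j\in[k]),\label{eq:cone}\\
& \sum_{i=1}^st_{ij}\le J_{j,j}\qquad(j\in[k])\label{eq:sum}
\end{align}
\end{subequations}
attains its maximum, and the maximum equals $\Phi_{D|K}(M(\vec w))$.
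\end{theorem}

\begin{proof}
Take $X$ and $L$ from Lemma~\ref{lem:ls} with $M=M(\vec w)$. For every lower triangular $J$, the matrix $X^TKJ=(K^TX)^TJ$ is lower triangular with the same diagonal as $J$, so
\begin{equation}\label{eq:diag}
\vec x_j^TKJ\vec e_j=J_{j,j}\qquad(j\in[k]).
\end{equation}
Define
\[
Z_i^*:=w_iA_i^TX,\qquad t_{ij}^*:=w_i\|A_i^T\vec x_j\|^2,\qquad J^*:=L .
\]
This point is feasible. Indeed, $\sum_iA_iZ_i^*=MX=KL$ and $\|Z_i^*\vec e_j\|^2=t_{ij}^*w_i$, while \eqref{eq:diag} gives
\[
\sum_it_{ij}^*=\vec x_j^TM\vec x_j=\vec x_j^TKL\vec e_j=L_{j,j}.
\]
Now let $(Z_i,t_{ij},J)$ be any feasible point. We use, in turn, \eqref{eq:diag} with \eqref{eq:lin}, the Cauchy--Schwarz inequality with \eqref{eq:cone}, the inequality $2\sqrt{ab}\le a+b$, and \eqref{eq:sum}:
\[
J_{j,j}=\sum_i(A_i^T\vec x_j)^TZ_i\vec e_j
\ \le\ \sum_i\sqrt{t_{ij}^*\,t_{ij}}
\ \le\ \sum_i\frac{t_{ij}^*+t_{ij}}2
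\ \le\ \frac{L_{j,j}+J_{j,j}}2 .
\]
Thus $J_{j,j}\le L_{j,j}$ for every $j$, and $J_{j,j}\ge0$ by \eqref{eq:sum}. The point $(Z_i^*,t_{ij}^*,J^*)$ is therefore optimal, and its value is $(\det L)^{1/k}=\Phi_{D|K}(M(\vec w))$.
\end{proof}

\begin{corollary}[SOC-representability of $\Phi_{D|K}$]\label{cor:soc}
For every $K\in\R^{m\times k}$ of rank $k$, the function $\vec w\mapsto\Phi_{D|K}(M(\vec w))$ on $\R_+^s$ is SOC-representable.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a pair $(\tau,\vec w)$ lies in the hypograph if and only if $\vec w\ge\vec0$ and there exist $Z_i$, $t_{ij}\ge0$ and $J$ satisfying \eqref{eq:lin}--\eqref{eq:sum} and $\tau\le(\prod_jJ_{j,j})^{1/k}$. By \eqref{eq:rotated} and Lemma~\ref{lem:gm}, these conditions are SOC-representable jointly in all the variables, $\vec w$ included.
\end{proof}

\begin{corollary}[(MI)SOCP formulation]\label{cor:misocp}
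Problem \eqref{eq:problem} with $\Phi=\Phi_{D|K}$ can be written as an SOCP when $\W$ is SOC-representable, and as an MISOCP when $\W$ is the set of integer points of an SOC-representable set.
\end{corollary}

\begin{proof}
Maximize $\tau$ subject to the constraints of Corollary~\ref{cor:soc} and to $\vec w\in\W$.
\end{proof}

\begin{remark}\label{rem:box}
The proof gives slightly more than the optimal value. The number $L_{j,j}=\vec x_j^TM\vec x_j$ is the minimum in \eqref{eq:ls}, and it is the largest feasible value of $J_{j,j}$. So each of these $k$ minima is, by itself, an SOC-representable function of $\vec w$, and $\Phi_{D|K}$ is their geometric mean.
\end{remark}

\begin{remark}
We did not need the auxiliary result \cite[Theorem~4.2]{SH15}, but it follows in the same way. It states that $\Phi_{D|K}(HH^T)^{k/2}$ is the maximum of $\det R$ over all $Q$ and lower triangular $R$ with $HQ=KR$ and $\|Q\vec e_j\|\le1$ for all $j$. Apply Lemma~\ref{lem:ls} to $M=HH^T$. By \eqref{eq:diag},
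\[
|R_{j,j}|=|\vec x_j^THQ\vec e_j|\le\|H^T\vec x_j\|=\sqrt{L_{j,j}} .
\]
The values $R_{j,j}=\sqrt{L_{j,j}}$ are reached with $Q\vec e_j=H^T\vec x_j/\sqrt{L_{j,j}}$ and $R\vec e_j=L\vec e_j/\sqrt{L_{j,j}}$, both columns being set to zero when $L_{j,j}=0$.
\end{remark}

\section{Example}\label{sec:example}

\subsection*{Block designs with blocks of size two}

In this model, studied in \cite[Section~5]{SH15}, a design gives a weight $w_{a,b}$ to each pair of $n$ treatments. We have $m=n-1$, $K=\vec I_m$ and
\[
\vec x^TM(\vec w)\vec x=\sum_{a<b}w_{a,b}(x_a-x_b)^2,\qquad\text{where }x_n:=0 .
\]
Regard the weights as the conductances of an electrical network. Then the vector $\vec x_j$ of \eqref{eq:ls} is the potential obtained by holding node $j$ at one volt and grounding the nodes $j+1,\dots,n$. The number $L_{j,j}$ is the effective conductance between $j$ and the grounded nodes. The optimal variables $Z^*$ are the currents in the edges, and $t^*$ records the power dissipated in each edge. The bound $J_{j,j}\le L_{j,j}$ is Thomson's principle \cite{DS84}.

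For instance, let all the weights be $1$. The nodes $1,\dots,j-1$ then have potential $1/(n-j+1)$, so the current leaving node $j$ is $L_{j,j}=n(n-j)/(n-j+1)$. The product over $j\in[n-1]$ telescopes to $\det M(\vec w)=n^{n-2}$, in agreement with Cayley's count of the spanning trees of the complete graph.

\section*{Appendix: Other optimality criteria}

The remaining representability results of \cite{SH15} for the $A_K$-, $G$- and $I$-criteria follow from the case $k=1$ of Corollary~\ref{cor:soc}. We use the known reduction of $A$-optimality to $\vec c$-optimality; cf.\ \cite{Sag11}.

\subsection*{A.1\quad $A_K$-optimality}

Let $K\in\R^{m\times k}$ be nonzero, of any rank. The criterion $\Phi_{A|K}(M)$ equals $(\trace K^TM^-K)^{-1}$ if $\range K\subseteq\range M$, and $0$ otherwise. Stack the columns of $K$ into a vector $\vec c\in\R^{mk}$. Then $\vec c\in\range(\vec I_k\otimes M)$ exactly when $\range K\subseteq\range M$. Also, $\vec I_k\otimes M^-$ is a generalized inverse of $\vec I_k\otimes M$, and $\vec c^T(\vec I_k\otimes M^-)\vec c=\trace K^TM^-K$. Hence
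\[
\Phi_{A|K}\bigl(M(\vec w)\bigr)
=\Phi_{D|\vec c}\Bigl(\sum_{i=1}^sw_i(\vec I_k\otimes A_i)(\vec I_k\otimes A_i)^T\Bigr),
\]
which is SOC-representable by Corollary~\ref{cor:soc}.

\subsection*{A.2\quad $G$- and $I$-optimality}

Assume that not all the $A_i$ vanish. The $G$-criterion is the minimum of $\Phi_{A|A_i}$ over the nonzero $A_i$, so its hypograph is a finite intersection of SOC-representable sets. The $I$-criterion is $\Phi_{A|K}$ with $K=s^{-1/2}[A_1,\dots,A_s]$. Both are therefore SOC-representable.

\end{document}
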